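\documentclass[11pt,aps,prd,preprint]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{On causal rotating universes in Lyra geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a perfect fluid can sustain a rotating G\"odel-type universe without closed timelike curves in Lyra geometry. We assume neither homogeneity nor axial symmetry, and make no ansatz for the fluid velocity or the real displacement vector. For $\rho+p>0$, every geodesically complete rotating solution has closed timelike curves if its vorticity is constant or if the Lyra term has positive energy. In the remaining case we construct complete, globally hyperbolic solutions. They include dust of constant density with G\"odel's cosmological constant, stiff fluids with a freely chosen vorticity profile, and spatially periodic universes with non-zero mean rotation.
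\end{abstract}

\maketitle

\section{Introduction}

General Relativity (GR) fixes the local light cones but does not guarantee a global order of events. It is therefore natural to ask whether a modified theory of gravity excludes Closed Timelike Curves (CTCs). This question has been studied in Brans-Dicke theory \cite{BD}, in theories with curvature-matter couplings \cite{Eva} and in Lorentz-violating gravity \cite{Bel}, among others, usually with homogeneous rotating metrics.

Lyra \cite{Lyra} modified Riemannian geometry by attaching a gauge function to each coordinate system. In the theory of gravity which Sen \cite{Sen} built on it, Einstein's equations acquire a term quadratic in a displacement vector $\phi_\mu$. Halford \cite{Halford} studied the cosmological role of this term. Singh and Agrawal \cite{SA} examined the van Stockum and G\"odel metrics in this theory, and found a solution with a variable displacement field and a stiff fluid.

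G\"odel's universe \cite{Godel} is the standard example of a rotating space-time with CTCs. Homogeneous G\"odel-type metrics depend on two constants $m^2$ and $\omega$, and are causal for $m^2\geq4\omega^2$ \cite{RG,RT}. In GR a perfect fluid produces only G\"odel's own metric within the G\"odel-type class \cite{BZ}. Inhomogeneous generalizations with further sources were given in \cite{RT85,KH}, and CTCs in a related class of Einstein-Maxwell metrics were discussed in \cite{GGKS}. Outside the G\"odel-type class, causal rotating dust has been known since the work of Maitra \cite{Maitra}.

The closest work to ours is that of Jesus and Santos \cite{JS}. They solved the Lyra equations for homogeneous G\"odel-type metrics, with a comoving fluid and a constant displacement vector along the time direction or the rotation axis. They reported causal perfect-fluid solutions. These, however, are degenerate: each has $\rho+p=0$ and an imaginary displacement vector, or an imaginary vorticity, or no rotation at all. This leaves open whether a real displacement vector and an ordinary fluid can produce a causal G\"odel-type universe.

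Here we answer this question, for both signs of the Lyra term. The answer is negative for constant vorticity, which covers every homogeneous metric. It is also negative, for arbitrary vorticity, when the Lyra term has positive energy. It is positive in the one remaining case, that of non-constant vorticity and the sign used in \cite{JS}. In that case the solutions can be chosen geodesically complete and globally hyperbolic, which is much stronger than the absence of non-causal G\"odel circles.

Section II gives the field equations, and section III describes G\"odel-type metrics and their causality. Section IV proves the obstruction (Result 1). Section V constructs the causal universes (Results 2--4), and section VI contains the conclusions.

\section{Lyra Geometry}

We use the signature $(+,-,-,-)$ and put $\kappa=8\pi G$. In the normal gauge the field equations are
\begin{equation}\label{sen}
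R_{\mu\nu}-\tfrac12Rg_{\mu\nu}-\Lambda g_{\mu\nu}
=\kappa T_{\mu\nu}+\tfrac32\epsilon\left(\phi_\mu\phi_\nu-\tfrac12g_{\mu\nu}\phi_\alpha\phi^\alpha\right),\qquad\epsilon=\pm1 .
\end{equation}
Curvature, covariant derivatives and geodesics refer to the Levi-Civita connection of $g$, and $\phi_\mu$ is always real. The equations solved in \cite{JS} have $\epsilon=-1$. An imaginary displacement vector there corresponds to $\epsilon=+1$, for which the Lyra term has positive energy.

The source is a perfect fluid,
\begin{equation}
T_{\mu\nu}=(\rho+p)u_\mu u_\nu-pg_{\mu\nu},\qquad \rho+p>0,\qquad\nabla^\mu T_{\mu\nu}=0 .
\end{equation}
No equation of state is imposed, and all fields are smooth. Define two 1-forms and a function by
\begin{equation}
a=\sqrt{\kappa(\rho+p)}\,u,\qquad\psi=\sqrt{3/2}\,\phi,\qquad\lambda=-\tfrac12\kappa(\rho-p)-\Lambda .
\end{equation}
The form $a$ is timelike, and $\kappa p=\frac12a^2+\lambda+\Lambda$, where $a^2=a_\mu a^\mu$. Equation \eqref{sen} becomes
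\begin{equation}\label{fe}
S\equiv\mathrm{Ric}-\lambda g=a\otimes a+\epsilon\,\psi\otimes\psi .
\end{equation}
Write $i_a$ for contraction with $a^\mu$. The conservation of $T_{\mu\nu}$ reads
\begin{equation}\label{ca}
(\dv a)\,a+i_ada=d\lambda .
\end{equation}
By the Bianchi identity, this is equivalent to
\begin{equation}\label{cp}
(\dv\psi)\,\psi+i_\psi d\psi=0 .
\end{equation}
By a \emph{solution} we mean a solution of \eqref{fe} and \eqref{ca} with $a$ timelike.

\section{G\"odel-Type Universes}

Let $(\Sigma,h)$ be a connected oriented Riemannian surface, with Gauss curvature $K$, area form $\vol$, Laplacian $\Delta$ and Hodge operator $*$. Let $A$ be a 1-form on $\Sigma$. A G\"odel-type metric on $\mathbb R\times\Sigma\times\mathbb R$ is
\begin{equation}\label{metric}
ds^2=(dt+A)^2-h-dz^2,\qquad dA=2\omega\,\vol .
\end{equation}
The function $\omega$ is the vorticity of $\partial_t$, and we call the metric rotating if $\omega\not\equiv0$. The usual cylindrical form is the special case
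\begin{equation}\label{cyl}
A=H(r)\,d\varphi,\qquad h=dr^2+D(r)^2d\varphi^2,\qquad 2\omega=H'/D,\qquad K=-D''/D .
\end{equation}
The homogeneous metrics have constant $\omega$ and constant $K=-m^2$.

Take $\theta^0=dt+A$, $\theta^3=dz$ and an orthonormal coframe $\theta^1$, $\theta^2=*\theta^1$ of $h$, with dual frame $e_0,\dots,e_3$. The non-zero components of the Ricci tensor are
\begin{equation}\label{ric}
R_{00}=2\omega^2,\qquad R_{0i}=(*d\omega)_i,\qquad R_{11}=R_{22}=N\equiv K+2\omega^2\qquad(i=1,2).
\end{equation}

We need three global facts. They belong to the general theory of stationary space-times \cite{Harris}, and we include the short proofs. We write a curve as $(t,\gamma,z)$ with $\gamma$ in $\Sigma$.

\emph{(i) The space-time is geodesically complete if and only if $\Sigma$ is complete.} Along a geodesic, $E=\dot t+A(\dot\gamma)$, $\dot z$ and $E^2-|\dot\gamma|^2-\dot z^2$ are constant. Hence $|\dot\gamma|$ is constant. If $\Sigma$ is complete, the position and velocity stay in a compact set on bounded parameter intervals. Conversely, the geodesics with $E=\dot z=0$ project onto all geodesics of $\Sigma$.

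\emph{(ii) If $|A|\leq1$ there are no CTCs. If $\sup|A|<1$ and $\Sigma$ is complete, the space-time is globally hyperbolic.} A future causal curve satisfies
\begin{equation}
\dot t\geq(1-|A|)\sqrt{|\dot\gamma|^2+\dot z^2},
\end{equation}
with strict inequality if it is timelike. This proves the first claim. Under the second hypothesis $t$ increases strictly on causal curves. If $t$ were bounded in one direction, the spatial projection would have finite length in that direction, and the curve would have an endpoint. So the surfaces of constant $t$ are Cauchy surfaces.

\emph{(iii) If there are no CTCs, every compactly supported Lipschitz function $f\geq0$ on $\Sigma$ satisfies}
\begin{equation}\label{iso}
\Big|\int2\omega f\,\vol\Big|\leq\int|df|\,\vol .
\end{equation}
Indeed, suppose a regular closed curve has $\oint_\gamma A=c\,\mathrm{length}(\gamma)$ with $c>1$. Then its lift with $\dot t=c|\dot\gamma|-A(\dot\gamma)$ and $\dot z=0$ is closed and timelike. Without CTCs we therefore have $|\oint_\gamma A|\leq\mathrm{length}(\gamma)$. For smooth $f$, apply this to the regular level curves and use Stokes' theorem and the coarea formula. The Lipschitz case follows by approximation. Isoperimetric arguments were applied to G\"odel's CTCs in \cite{Natario}.

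\section{Non-Causal Solutions in Lyra Geometry}

\subsection{Algebraic form of the field equations}

At a given point put $q=|d\omega|$ and choose the coframe so that $d\omega=q\theta^1$. The only components of $S$ that can be non-zero are
\begin{equation}
S_{00}=2\omega^2-\lambda,\qquad S_{02}=q,\qquad S_{11}=S_{22}=N+\lambda,\qquad S_{33}=\lambda .
\end{equation}
By \eqref{fe}, $S$ has rank at most two. When the rank is two, its image is spanned by $a$ and $\psi$, and $S$ is positive semidefinite for $\epsilon=+1$ and indefinite for $\epsilon=-1$.

Suppose first that $q\neq0$. If $N+\lambda=0$, the $(0,2)$ block has determinant $-q^2$. Then $\lambda=0$ and $S$ is indefinite. If $N+\lambda\neq0$, the block must have rank one and again $\lambda=0$. Then $2\omega^2N=q^2$ and $S$ is positive semidefinite of rank two. Thus
\begin{equation}\label{qne}
q\neq0:\qquad\lambda=0,\qquad
\begin{cases}N=0,&\epsilon=-1,\\ \omega\neq0,\quad N=q^2/(2\omega^2),&\epsilon=+1 .\end{cases}
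\end{equation}

Suppose now that $q=0$. If $N+\lambda\neq0$, the image of $S$ is spanned by $\theta^1$ and $\theta^2$, so it cannot contain the timelike form $a$. Hence $\lambda=-N$ and $S=\mathrm{diag}(2\omega^2+N,0,0,-N)$. For $\epsilon=+1$ we have $S_{00}\geq a_0^2>0$ and $S_{33}\geq0$. For $\epsilon=-1$ we evaluate \eqref{fe} on the vector $a_3e_0-a_0e_3$, which $a$ annihilates. This gives $2\omega^2a_3^2-N(a_0^2-a_3^2)\leq0$. Thus
\begin{equation}\label{qze}
q=0:\qquad\lambda=-N,\qquad
\begin{cases}N\geq0,&\epsilon=-1,\\ -2\omega^2<N\leq0,&\epsilon=+1 .\end{cases}
\end{equation}

For a homogeneous metric, \eqref{qze} says that $m^2\leq2\omega^2$ if $\epsilon=-1$, and that $2\omega^2\leq m^2<4\omega^2$ if $\epsilon=+1$. No choice of $u$ or $\phi$ reaches the causal range. For $\phi=0$, the rank of $S$ is one, which forces $q=N=0$. This recovers the uniqueness of G\"odel's metric in GR \cite{BZ}.

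\subsection{Constant vorticity}

Let $\omega\neq0$ be constant and $\Sigma$ complete. The curvature $K$ need not be constant. We first show that
\begin{equation}\label{Kb}
K\geq-k^2\quad\text{for some constant }0<k<2|\omega| .
\end{equation}
For $\epsilon=-1$ this follows from $N\geq0$.

For $\epsilon=+1$, the equations $S_{11}=S_{22}=0$ give $\psi=\psi_0\theta^0+\psi_3\theta^3$. The components $1$ and $2$ of \eqref{cp} are then $e_1(\psi^2)=e_2(\psi^2)=0$. The commutator $[e_1,e_2]$ equals $-2\omega e_0$ modulo $e_1,e_2$. Hence $\psi^2$ is a constant $c$ on the hypersurface $z=0$. There we have
\begin{equation}
c\geq-\psi_3^2\geq-S_{33}=N>-2\omega^2,\qquad 2\omega^2+2N=a^2+c>c ,
\end{equation}
where the second relation is the trace of \eqref{fe}. So $K>-4\omega^2+\frac12(c+2\omega^2)$ with $c+2\omega^2>0$, which proves \eqref{Kb}.

Let $r$ be the distance from a point of $\Sigma$ and choose $k<\beta<2|\omega|$. By Bishop's comparison theorem, the area of the disc of radius $r$ is $O(e^{kr})$, so $e^{-\beta r}$ is integrable. If there were no CTCs, we could insert $f=\max(e^{-\beta r}-e^{-\beta R},0)$ in \eqref{iso}. Letting $R\to\infty$ would give $2|\omega|\leq\beta$, which is false. Hence CTCs exist.

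\subsection{Non-constant vorticity and $\epsilon=+1$}

By \eqref{qne} and \eqref{qze}, $\omega$ has no zeros. Orient $\Sigma$ so that $\omega>0$ and put $\chi=\ln\omega$. We show that $\chi$ is harmonic, and then that \eqref{iso} fails.

Work over the open set $U\subset\Sigma$ where $q\neq0$, and put $s=q/(\sqrt2\,\omega)$. There $N=s^2$ and $S=v\otimes v+n\otimes n$, with
\begin{equation}
v=\sqrt2\,\omega\,\theta^0+s\,\theta^2=\sqrt2\,\omega\,\theta^0+\frac{*d\chi}{\sqrt2},\qquad n=s\,\theta^1=\frac{d\chi}{\sqrt2}.
\end{equation}
Locally, and up to the sign of $\psi$, there is a function $\alpha$ on space-time such that
\begin{equation}
a=\cos\alpha\,v+\sin\alpha\,n,\qquad\psi=-\sin\alpha\,v+\cos\alpha\,n .
\end{equation}
The scalar products are
\begin{equation}
a^2=2\omega^2\cos^2\alpha-s^2,\qquad\psi^2=2\omega^2\sin^2\alpha-s^2,\qquad a\cdot\psi=-2\omega^2\sin\alpha\cos\alpha .
\end{equation}
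Since $a^2>0$, we have $\cos\alpha\neq0$ and $K=s^2-2\omega^2<0$. Since $\lambda=0$, eq.~\eqref{ca} splits into $\dv a=0$ and $i_ada=0$.

Put $j=\Delta\chi/\sqrt2$ and $w=\sqrt2\,q\,\theta^0+(2\sqrt2\,\omega^2+j)\theta^2$. Direct differentiation gives
\begin{equation}\label{dv}
\dv v=0,\quad\dv n=-j,\quad dn=0,\quad dv=\theta^1\wedge w,\quad i_vdv=jn,\quad i_ndv=-sw .
\end{equation}
We now exclude $\sin\alpha\neq0$, in two steps.

\emph{Step 1: $\sin\alpha\neq0$ and $\psi^2\neq0$ on an open set.} Contracting \eqref{cp} with $\psi$ gives $\dv\psi=0$, that is, $a\cdot d\alpha=-j\cos\alpha$. Since $da=d\alpha\wedge\psi+\cos\alpha\,dv$, the equation $i_ada=0$ reduces to $2\omega^2d\alpha=sw-jv$. Explicitly,
\begin{equation}
d\alpha=\frac{|d\chi|^2-\Delta\chi}{2\omega}\,\theta^0+*d\chi .
\end{equation}
The exterior derivative of the right side, evaluated on $(e_1,e_2)$, equals $|d\chi|^2\neq0$. This is a contradiction.

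\emph{Step 2: $\psi^2=0$ on an open set.} Then $\alpha$ depends only on the point of $\Sigma$, and $\psi=\pm s(\theta^0+\tau)$ with $\tau$ a unit 1-form on $\Sigma$. Put $\nu=*\tau$, and for a function $F$ write $dF=F_\tau\tau+F_\nu\nu$. The components of \eqref{fe} give
\begin{equation}\label{n1}
a=B\theta^0+P\nu,\qquad P^2=N,\qquad B^2+P^2=2\omega^2,\qquad\omega_\tau=BP,\qquad\omega_\nu=-P^2,
\end{equation}
with $B^2>P^2>0$. Define $y$ by $d\nu=y\,\tau\wedge\nu$. Equation \eqref{cp} gives
\begin{equation}\label{n2}
d\tau=-2\omega\,\tau\wedge\nu,\qquad P_\tau=-\tfrac12yP .
\end{equation}
The Gauss equation is $K=-2\omega_\nu-y_\tau-4\omega^2-y^2$. With $K=-B^2$ it becomes $y_\tau=-B^2-y^2$. The identity $d^2F=0$ reads
\begin{equation}\label{comm}
(F_\nu)_\tau-(F_\tau)_\nu-2\omega F_\tau+yF_\nu=0 .
\end{equation}

Taking $F=\omega$ gives $(BP)_\nu=-2\omega BP$, while \eqref{n1} gives $BB_\nu+PP_\nu=-2\omega P^2$. Since $B^2\neq P^2$, it follows that
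\begin{equation}
B_\nu=0,\qquad P_\nu=-2\omega P .
\end{equation}
Taking $F=\ln|P|$ now gives $y_\nu=4BP+2\omega y$. Equations \eqref{n1} and \eqref{n2} also give $(BP)_\tau=2\omega P^2-yP(B^2-P^2)/(2B)$. Finally, $F=y$ gives $4(BP)_\tau+2BPy+3yy_\nu=0$. In terms of $W=yP$, this last equation is
\begin{equation}\label{poly}
4\omega BN^2+(6B^2+N)NW+3\omega BW^2=0,\qquad N=2\omega^2-B^2 .
\end{equation}

Along a curve in the direction $\nu$, both $B$ and $W+4B\omega$ are constant, whereas $\omega$ is strictly monotone. So \eqref{poly} is a polynomial identity in $\omega$, in which $W$ is a linear polynomial of slope $-4B\neq0$. Evaluating this identity at the two roots $\omega=\pm B/\sqrt2$ of $N$ shows that $W$ vanishes at both. This is a contradiction.

If $\sin\alpha$ were non-zero at some point, one of the two steps would apply on an open set. Hence $a=\pm v$, and $i_vdv=0$ gives $j=0$. So $\Delta\chi=0$ on $U$. The same holds trivially in the interior of $\Sigma\setminus U$, and therefore everywhere by continuity. A non-constant harmonic function has isolated critical points, so $U$ is dense. We conclude that on all of $\Sigma$
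\begin{equation}\label{harm}
\Delta\chi=0,\qquad K=\tfrac12|d\chi|^2-2\omega^2<0 .
\end{equation}

Assume now that $\Sigma$ is complete and that there are no CTCs. A CTC in a covering space projects to a CTC, so we may take $\Sigma$ simply connected. Insert $f=\omega\xi^2$ in \eqref{iso}, with $\xi\geq0$ Lipschitz and compactly supported. Omitting the area form,
\begin{equation}
\int2\omega^2\xi^2\leq\int2\omega\xi\,\big|d\xi+\tfrac12\xi\,d\chi\big|\leq\int\omega^2\xi^2+\int\big|d\xi+\tfrac12\xi\,d\chi\big|^2 .
\end{equation}
The cross term $\int\xi\,d\xi\cdot d\chi$ vanishes because $\chi$ is harmonic. By \eqref{harm},
\begin{equation}\label{stab}
\int\left(|d\xi|^2+\tfrac12K\xi^2\right)\geq0 .
\end{equation}

This has the form of the stability inequality for minimal surfaces, and we finish with the argument of Pogorelov and Kawai \cite{Pog,Kawai,BC}. Since $K<0$, geodesic polar coordinates are global. The circumference $\ell(r)$ is increasing and satisfies $\ell(0)=0$, $\ell'(0)=2\pi$ and $\ell''=-\oint K$. Take $\xi=(1-r/R)^2$ for $r\leq R$, and zero outside. Two integrations by parts turn \eqref{stab} into
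\begin{equation}
\pi-\frac2{R^2}\int_0^R\left(1-\frac rR\right)^2\ell(r)\,dr\geq0 .
\end{equation}
Keeping only the interval $[R/4,R/2]$ gives $\ell(r)\leq32\pi r$ for all $r$. Next take $\xi=1$ for $r\leq1$, $\xi=1-\ln r/\ln R$ for $1\leq r\leq R$, and zero outside. Then $\int|d\xi|^2\leq32\pi/\ln R$, which tends to zero, while $\int K\xi^2\leq\int_{r\leq1}K<0$. This contradicts \eqref{stab}. Together with subsection B, we have proved the following.

\begin{result}
Consider a geodesically complete rotating solution of the form \eqref{metric}, with any real displacement vector and any perfect fluid with $\rho+p>0$. If $\omega$ is constant, or if $\epsilon=+1$, the space-time contains CTCs.
\end{result}

The condition $\rho+p>0$ cannot be weakened to $\rho+p\geq0$. The causal solution $m^2=4\omega^2$ of \cite{RT,JS} has $\epsilon=+1$ and $\rho+p=0$. When $\phi$ is a gradient, Result 1 also applies to GR with a perfect fluid and a massless scalar field.

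\section{Causal Solutions in Lyra Geometry}

By Result 1, a complete causal rotating solution needs $\epsilon=-1$ and non-constant $\omega$. Where $d\omega\neq0$, eq.~\eqref{qne} requires $\lambda=0$ and $K=-2\omega^2$. We impose these two conditions everywhere and start from the cylindrical form \eqref{cyl}, with $\theta^1=dr$, $\theta^2=D\,d\varphi$ and
\begin{equation}\label{DH}
D''=2\omega^2D,\qquad H'=2\omega D,\qquad D(0)=H(0)=0,\qquad D'(0)=1 .
\end{equation}
Then $D'\geq1$, the surface $\Sigma$ is complete whenever the solution exists for all $r$, and $|A|=|H|/D$. Take
\begin{equation}
a=a_0\theta^0+a_2\theta^2,\qquad\psi=\psi_0\theta^0-a_2\theta^2,
\end{equation}
with coefficients depending on $r$. The remaining components of \eqref{fe} are
\begin{equation}\label{alg}
a_0^2-\psi_0^2=2\omega^2,\qquad a_2(a_0+\psi_0)=\omega' .
\end{equation}
Since $\dv a=0$, the conservation law \eqref{ca} is the single equation
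\begin{equation}\label{euler}
a_0a_0'=a_2\left(2\omega a_0+a_2'+a_2D'/D\right).
\end{equation}
The fluid has $\kappa\rho=\frac12a^2-\Lambda$ and $\kappa p=\frac12a^2+\Lambda$. All fields are smooth on the axis if $\omega$, $a_0$, $\psi_0$ extend to smooth even functions of $r$ and $a_2$ to a smooth odd one. We define the vorticity $\varpi$ of the fluid by $u\wedge du=2\varpi\,\theta^0\wedge\theta^1\wedge\theta^2$. It equals $\omega$ when $u=\theta^0$.

\subsection{$\Lambda\neq0$: dust}

Fix a constant density $\rho>0$ and a number $\omega_0>0$ with $2\omega_0^2<\kappa\rho$. Put $\Lambda=-\kappa\rho/2$ and
\begin{equation}
x=\frac{2\omega D}{D'},\qquad a_0=\sqrt{\frac{\kappa\rho}{1-x^2}},\qquad a_2=-xa_0,\qquad\psi_0=\sqrt{a_0^2-2\omega^2}.
\end{equation}
Then $a^2=\kappa\rho$, so $p=0$, and $x$ is the speed of the dust relative to $e_0$. Equation \eqref{euler} holds identically, because $a_0a_0'=a_2a_2'$ and $2\omega a_0+a_2D'/D=0$. The first equation in \eqref{alg} also holds. What remains is
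\begin{equation}\label{dust}
D''=2\omega^2D,\qquad\omega'=-xa_0(a_0+\psi_0),\qquad\omega(0)=\omega_0 .
\end{equation}
This is an analytic system for $(D,D',\omega)$ in the region $D'>0$, $x^2<1$, $2\omega^2<a_0^2$, and it is regular at $r=0$. By uniqueness, $D$ and $x$ are odd and $\omega$ is even, so the axis is smooth.

We show that the solution exists for all $r>0$. The right side of the equation for $\omega$ is a multiple of $\omega$, so $\omega$ stays positive. It then decreases, and $2\omega^2\leq2\omega_0^2<\kappa\rho\leq a_0^2$. In particular $a_0^2>2\omega^2/(1-x^2)$. Differentiating $x$, we find for $r>0$
\begin{equation}
x'=2\omega-\omega x^2-\frac{x^2a_0(a_0+\psi_0)}{\omega}<\omega\left(2-x^2-\frac{2x^2}{1-x^2}\right).
\end{equation}
The last expression is negative at $x^2=1/2$. Hence $0<x<1/\sqrt2$. Also $D$ and $D'$ grow at most exponentially. On each bounded interval the solution therefore stays in a compact part of the allowed region, and so it is global.

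Causality follows from the bound on the speed of the dust:
\begin{equation}
0<H(r)=\int_0^rxD'\,dr<\frac{D(r)}{\sqrt2}.
\end{equation}
Facts (i) and (ii) now apply.

The ratio $D'/D$ obeys $(D'/D)'\leq2\omega_0^2-(D'/D)^2$, so it is bounded for $r\geq1$. Since $\omega'/\omega\leq-2\kappa\rho D/D'$, the function $\omega$ decays at least exponentially. On the axis $x'=2\omega_0$, which gives $\varpi=-\omega_0$. Finally, $\psi^2=\kappa\rho-2\omega^2>0$.

\begin{result}
Let $\epsilon=-1$. For every $\rho>0$ and every $0<\omega_0^2<\kappa\rho/2$ there is an analytic, geodesically complete, globally hyperbolic G\"odel-type solution on $\mathbb R^4$ with the following properties. The source is dust of constant density $\rho$, and $\Lambda=-\kappa\rho/2$. The displacement vector is real and timelike. The vorticity of the dust on the axis has magnitude $|\omega_0|$.
\end{result}

This is exactly the parameter range of the non-causal G\"odel dust solutions of \cite{JS} with a real non-zero displacement vector. Each of them thus has a globally hyperbolic counterpart with the same density, the same $\Lambda$ and the same magnitude of central vorticity.

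\subsection{$\Lambda=0$: prescribed vorticity}

Let $\omega(r)$ be a smooth even function, and define $D$ and $H$ by \eqref{DH}. Assume that $\omega$ and $\omega'$ are bounded and that
\begin{equation}\label{I}
I=\int_0^\infty|\omega'\Delta\omega|\,dr<\infty,\qquad\Delta\omega=\omega''+\omega'D'/D .
\end{equation}
Every compactly supported profile is allowed. Equations \eqref{alg} are solved by
\begin{equation}\label{Q}
a_0=\frac{Q+\omega^2}{\sqrt{2Q}},\qquad\psi_0=\frac{Q-\omega^2}{\sqrt{2Q}},\qquad a_2=\frac{\omega'}{\sqrt{2Q}},
\end{equation}
for any function $Q>0$. Substitution in \eqref{euler} gives $Q'(Q^2+\omega'^2-\omega^4)=2Q\omega'\Delta\omega$. For $Y=Q^2$ this is
\begin{equation}\label{Y}
Y'=\frac{4Y\omega'\Delta\omega}{Y+\omega'^2-\omega^4}.
\end{equation}
As long as $Y>2\sup\omega^4$, we have $|Y'|\leq8|\omega'\Delta\omega|$. Choose
\begin{equation}
Y(0)>8I+2\sup\omega^4+\sup\omega'^2 .
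\end{equation}
Then $Y$ is global and even, and $|Y-Y(0)|\leq8I$. Moreover $Q>|\omega'|$, so
\begin{equation}
a^2=\frac{(Q+\omega^2)^2-\omega'^2}{2Q}>0 .
\end{equation}

If $|H|>D$ at some radius, the circle of that radius is a CTC. Otherwise fact (ii) excludes all CTCs. Since $D$ increases, $|H|/D\leq\int_0^\infty2|\omega|\,dr$.

\begin{result}
Let $\epsilon=-1$ and $\Lambda=0$. Every profile $\omega(r)$ as above is realized by a smooth, geodesically complete solution with a real displacement vector and $p=\rho>0$. The solution is free of CTCs if and only if $|H|\leq D$ everywhere. It is globally hyperbolic if $\sup|H|/D<1$, in particular if $\int_0^\infty2|\omega|\,dr<1$.
\end{result}

\subsection{$\Lambda=0$: periodic universes}

So far the rotation has been concentrated near one axis. We now spread it throughout space, as in G\"odel's universe.

\emph{One vortex.} For $0<\delta<1$, take a non-zero smooth bump function $b\geq0$ supported in $[1,1+\delta]$, and put $\omega=c\,b$ for $r\geq0$. For $r\geq1+\delta$, the slope $D'$ is the constant $1+\int2\omega^2D\,dr$. It depends continuously on $c\geq0$ and goes from $1$ to $\infty$. Choose $c$ so that it equals $3$. Since $D\geq1$ on the support of $\omega$, we have $\int\omega^2dr\leq1$. The Cauchy-Schwarz inequality then gives $\int2\omega\,dr\leq2\sqrt\delta$. Also $D(1+\delta)\leq4$. Hence
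\begin{equation}\label{small}
0\leq H/D\leq2\sqrt\delta,\qquad0<H_\infty\equiv H(1+\delta)\leq8\sqrt\delta .
\end{equation}
For $r\geq1+\delta$, put $\sigma=D/3$. There $h=d\sigma^2+9\sigma^2d\varphi^2$ is a flat cone of angle $6\pi$, and this region includes $\sigma\geq4/3$. By \eqref{Y}, $Q$ is constant there, and $a=\psi=\sqrt{Q/2}\,\theta^0$.

\emph{Gluing.} A regular Euclidean octagon with opposite sides identified is a closed surface of genus two. It is flat except for one cone point of angle $6\pi$. Fix its size so that the cone disc $\sigma<5$ is embedded. Replace the part $\sigma<2$ by the corresponding disc of the vortex. This gives a smooth closed surface $X_\delta$ with $K=-2\omega^2$. Its metric outside the inserted disc does not depend on $\delta$. Extend $Q$ to the flat region as a constant.

Let $\Sigma\cong\mathbb R^2$ be the universal cover of $X_\delta$. For any $A$ with $dA=2\omega\,\vol$, formulas \eqref{Q} define a solution on $\mathbb R\times\Sigma\times\mathbb R$. Indeed, the equations are local, and two choices of $A$ differ locally by a change of $t$. It remains to find $A$ with $\sup|A|<1$.

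\emph{A small primitive.} Fix a cutoff $\zeta(\sigma)$ equal to $1$ on the disc $\sigma\leq3$ and to $0$ outside the disc $\sigma<4$. Then
\begin{equation}
2\omega\,\vol=d(\zeta H\,d\varphi)+H_\infty\Omega,\qquad\Omega=-d\zeta\wedge d\varphi .
\end{equation}
The form $\Omega$ is supported in $3\leq\sigma\leq4$ and does not depend on $\delta$.

The lift of $\Omega$ has a bounded primitive, by the following standard argument \cite{Gromov}. Give $X_{1/2}$ an auxiliary hyperbolic metric. Then $\Omega$ is a constant multiple of the hyperbolic area form plus an exact form. On the upper half-plane with coordinates $(\xi_1,\xi_2)$, the area form has the primitive $d\xi_1/\xi_2$, of norm one. All metrics on the compact surface $X_{1/2}$ are uniformly equivalent, so we obtain a bounded $A_1$ with $dA_1=\Omega$ on its cover.

On each lifted disc $\sigma<3$ we have $A_1=df_i$, where $f_i$ vanishes at the centre. The functions $f_i$ are uniformly bounded. Let $\zeta_1$ be a cutoff equal to $1$ for $\sigma\leq2$ and to $0$ for $\sigma\geq5/2$. Then $A_0=A_1-\sum_id(\zeta_1f_i)$ is a bounded primitive of $\Omega$ that vanishes on all the inserted discs. It is therefore defined for every $\delta$, with a bound independent of $\delta$. By \eqref{small}, the form $A=\zeta H\,d\varphi+H_\infty A_0$ satisfies
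\begin{equation}
\sup|A|\leq\sqrt\delta\,\big(2+8\sup|A_0|\big)<1
\end{equation}
for small $\delta$. Facts (i) and (ii) apply.

\emph{Periodicity and rotation.} Each deck transformation of $\Sigma$ changes $A$ by an exact form. Combined with a shift of $t$, it preserves $g$, $a$ and $\psi$. These maps and the translations in $t$ and $z$ generate a symmetry group whose orbit space is the compact surface $X_\delta$.

We have $\omega\geq0$ and $\int_{X_\delta}\omega\,\vol=\pi H_\infty>0$. Now fix $\delta$ and let $Y(0)\to\infty$. Then $Q\to\infty$ and $Q'\to0$ uniformly, so $u\to\theta^0$ together with its first derivatives. Hence $\varpi\to\omega$ uniformly, and $\varpi$ also has positive mean for large $Y(0)$. In the same limit $a^2/(Q(0)/2)\to1$ uniformly, so the relative density contrast tends to zero.

\begin{result}
Let $\epsilon=-1$ and $\Lambda=0$. There are smooth, geodesically complete, globally hyperbolic G\"odel-type solutions on $\mathbb R^4$, with a real displacement vector and $p=\rho>0$, whose symmetry group has a compact orbit space and whose fluid has non-zero mean vorticity. The relative density contrast can be made arbitrarily small.
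\end{result}

\section{Conclusions}

We have studied G\"odel-type universes in Lyra geometry with a real displacement vector and a perfect fluid satisfying $\rho+p>0$. For geodesically complete rotating solutions there are three cases.

\noindent1. The Lyra term has positive energy. CTCs always occur, whatever the vorticity, the fluid velocity and the displacement vector.

\noindent2. The Lyra term has negative energy and the vorticity is constant. CTCs again always occur. In particular, no other choice of displacement vector can make a homogeneous perfect-fluid model causal.

\noindent3. The Lyra term has negative energy and the vorticity is not constant. Globally hyperbolic solutions exist:\\
(i) for dust of constant density, at every central vorticity below G\"odel's value;\\
(ii) for a stiff fluid with $\Lambda=0$ and a freely chosen small vorticity profile;\\
(iii) for a periodic distribution of vortices with non-zero mean rotation.

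The solutions of the third case have no G\"odel-type perfect-fluid counterpart in GR. Their matter obeys the dominant energy condition, while the Lyra term has negative energy, which Result 1 shows to be unavoidable. As in \cite{JS}, the displacement vector is not required to be a gradient. We have not studied the stability of these solutions, or sources other than a single perfect fluid.

\end{document}
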